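\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\De{\Delta}
\newcommand\s{\sigma}
\newcommand\pd{\partial}
\newcommand\sm{\setminus}
\newcommand\oo{\infty}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\BB{{\mathbb B}}

\begin{document}
\title[Short proofs of bounds on connective constants]
{Short proofs of lower bounds\\ on connective constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grimmett and Li showed that the \emph{connective constant} $\mu$ of an
infinite, connected, vertex-transitive, simple graph of degree $\De$
satisfies $\mu\ge\sqrt{\De-1}$. We give a short, self-contained proof, in
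which self-avoiding walks are counted by a single induction on their length.
A second short argument improves the bound to $\mu\ge\De/2$, so that the
original inequality is strict when $\De\ge3$.
\end{abstract}

\keywords{Self-avoiding walk, connective constant, vertex-transitive graph,
edge-boundary, spanning tree}
\subjclass[2020]{05C30, 82B20}
\maketitle

\section{Introduction}\label{sec:intro}

A walk on a graph is \emph{self-avoiding} if its vertices are distinct. Such
walks (SAWs) have their origin in polymer chemistry \cite{Flory}, and are now
a standard model of statistical mechanics \cite{MS}. On an infinite
vertex-transitive graph there are $\mu^{n+o(n)}$ SAWs of length $n$ from each
vertex, where $\mu$ is the \emph{connective constant}. In degree $\De$, a
count of non-backtracking walks gives $\mu\le\De-1$. Our purpose is to give a
short proof of the following bound in the other direction, which is the main
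result of Grimmett and Li \cite{GL}.

\begin{theorem}\cite[Thm 1.1]{GL}\label{thm:main}
Every infinite, connected, vertex-transitive, simple graph $G$ of degree
$\De\ge2$ satisfies $\mu(G)\ge\sqrt{\De-1}$.
\end{theorem}

The proof in \cite{GL} has four stages. The edges alongside a SAW are
coloured red or blue according to whether or not they are dead ends. A
connectivity theorem and Menger's theorem are used to verify a technical
condition $\Pi$. Under this condition, the red edges are injected into the
blue. Finally, an extremal argument turns a number of blue edges into a number
of walks. We know of no other proof in the literature; the refinement for
non-amenable graphs in \cite{GLamen} builds on the same injection.

We retain from \cite{GL} the principle that a dead end is paid for by a choice
offered earlier. What is new is that the account is kept by one number, namely
the size of the edge-boundary of the set of vertices that the walk has visited
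or cut off from infinity. Once this number is put into the induction
hypothesis, it suffices to examine a single step of the walk. The colouring,
the injection, Menger's theorem, and the extremal argument all disappear.

A different argument, only slightly longer, gives more.

\begin{theorem}\label{thm:half}
Under the assumptions of Theorem \ref{thm:main}, $\mu(G)\ge\De/2$.
\end{theorem}

Notation is fixed in Section \ref{sec:notation}, and Section \ref{sec:basic}
contains a classical lemma on edge-boundaries, with its proof. The bounds are
stated in general form and discussed in Section \ref{sec:regular}, and they
are proved in Section \ref{sec:proofs}. The entire proof of Theorem
\ref{thm:main} consists of Lemma \ref{lem:boundary} and the induction that
opens Section \ref{sec:proofs}.

\section{Notation}\label{sec:notation}

Throughout, $G=(V,E)$ is an infinite, connected, loopless graph in which every
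vertex has degree $\De$, where $2\le\De<\oo$. Parallel edges are allowed unless
$G$ is said to be \emph{simple}, and walks that use different edges are
counted as different. For $S\subseteq V$, we write $G\sm S$ for the graph left
when the vertices of $S$ are deleted, and $\pd S$ for the set of edges with
exactly one endpoint in $S$.

Let $\s_n(v)$ be the number of $n$-step SAWs from $v\in V$. The graph is
\emph{vertex-transitive} if any vertex can be mapped to any other by an
automorphism. In this case $\s_n(v)$ is submultiplicative in $n$ and does not
depend on $v$, and the connective constant is defined, following Hammersley
\cite{Ham}, by
$$
\mu(G)=\lim_{n\to\oo}\s_n(v)^{1/n}.
$$

The \emph{bridge graph} $\BB_\De$ is the line $\ZZ$ with every second edge
replaced by $\De-1$ parallel edges. A SAW on $\BB_\De$ cannot turn round, and
so $\mu(\BB_\De)=\sqrt{\De-1}$.

\section{A basic fact for transitive graphs}\label{sec:basic}

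Transitivity enters our arguments only through the condition
\begin{equation}\label{eq:B}
|\pd S|\ge\De\qquad\text{for every finite, non-empty } S\subseteq V.
\end{equation}
The next lemma is the analogue for infinite graphs of a theorem of Mader
\cite{Mader}; see \cite[Lemma 3.3]{BW} and \cite[Chap.\ 12, Prob.\ 14]{Lov}.
We include the standard proof.

\begin{lemma}\label{lem:boundary}
If $G$ is vertex-transitive and simple, then \eqref{eq:B} holds.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$ be the minimum of $|\pd S|$ over finite, non-empty sets $S$,
and let $A$ be a smallest set that attains it. Let $A'$ be an image of $A$
under an automorphism, and suppose that $A'$ meets $A$. On comparing the
contributions of each edge, we have
$$
|\pd(A\cap A')|+|\pd(A\cup A')|\le|\pd A|+|\pd A'|=2\lambda .
$$
Hence $A\cap A'$ attains the minimum also, which forces $A'=A$. Thus an
automorphism that takes one vertex of $A$ to another preserves $A$. By
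transitivity, every vertex of $A$ is incident to the same number $k\ge1$ of
edges of $\pd A$, and
\begin{equation}\label{eq:atom}
\lambda=k|A|.
\end{equation}
Since $G$ is simple, $\De\le k+|A|-1\le k|A|=\lambda$.
\end{proof}

\section{Lower bounds for regular graphs}\label{sec:regular}

Theorem \ref{thm:main} is part (a) of the following statement, in which we
recover also the result of \cite{GL} for graphs with parallel edges.

\begin{theorem}\cite[Thm 4.1]{GL}\label{thm:trans}
Let $G$ be vertex-transitive. Then $\mu(G)\ge\sqrt{\De-1}$ in each of the
cases: {\rm(a)} $G$ is simple, {\rm(b)} $\De\le4$.
\end{theorem}

This is deduced from the next theorem, which assumes no symmetry. Its proof
applies equally under the condition $\Pi$ of \cite{GL}; see Remark
\ref{rem:Pi}.

\begin{theorem}\label{thm:count}
If $G$ satisfies \eqref{eq:B}, then
$$
\liminf_{n\to\oo}\s_n(v)^{1/n}\ge\sqrt{\De-1},\qquad v\in V.
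$$
\end{theorem}

Theorem \ref{thm:half} follows in the same way from Lemma \ref{lem:boundary}
and our final theorem.

\begin{theorem}\label{thm:series}
If $G$ satisfies \eqref{eq:B}, then
$$
\limsup_{n\to\oo}\s_n(v)^{1/n}\ge\De/2,\qquad v\in V.
$$
\end{theorem}

For even $\De$, equality holds in Theorem \ref{thm:series} when $G$ is the line
$\ZZ$ with every edge replaced by $\De/2$ parallel edges.

It was asked in \cite[Sect.\ 4]{GL} whether the inequality of Theorem
\ref{thm:main} is strict, and in \cite[Sect.\ 2.2]{GLsurvey} how the infimum of
$\mu$ over simple transitive graphs of degree $\De$ behaves for large $\De$. By
Theorem \ref{thm:half}, the inequality is strict for all $\De\ge3$, and the
infimum has order $\De$. The closest earlier result known to us is that of
Hartarsky, Severo, and Teixeira \cite[Thm 1.7]{HST}: for a universal constant
$C$, bond percolation on a transitive graph of superlinear growth has critical
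point $p_{\rm c}\le C/\De$. This implies $\mu\ge1/p_{\rm c}\ge\De/C$ for such
graphs.

Two questions are not settled here. The first is whether Theorem
\ref{thm:trans}(b) extends to $\De\ge5$. The second is whether
$\mu\ge\frac12(1+\sqrt5)$ for simple, transitive, cubic graphs (see
\cite{GLgold,Grig}); for these graphs we obtain only $\mu\ge\frac32$.

\section{Proofs of Theorems \ref{thm:trans}--\ref{thm:series}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Since $\s_n(v)\ge1$, we may assume $\De\ge3$. Let
$\theta=(\De-1)^{1/(\De-2)}>1$. The convex function $\theta^{b-1}$ equals $b$
at $b=1$ and at $b=\De-1$, so that
\begin{equation}\label{eq:convex}
\theta^{b-1}\le b,\qquad 1\le b\le\De-1.
\end{equation}

Call a pair $(K,u)$ \emph{admissible} if $K\subseteq V$ is finite, and the
vertex $u$ has a neighbour in $K$ and lies in an infinite component of
$G\sm K$. Let $\s_n(K,u)$ be the number of $n$-step SAWs from $u$ in $G\sm K$.
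We show by induction on $n$ that, for all admissible pairs,
\begin{equation}\label{eq:claim}
\s_n(K,u)\ge(\De-1)^{n/2}\,\theta^{-|\pd K|/2}.
\end{equation}
This holds when $n=0$, since the left side is then $1$.

Assume \eqref{eq:claim} for $n$, let $(K,u)$ be admissible, and let $C$ be the
component of $G\sm K$ containing $u$. Each component of $C\sm\{u\}$ contains a
neighbour of $u$, so there are finitely many of them, and at least one is
infinite. Let $D$ be the finite set comprising $u$ and the vertices of the
finite ones, and let $b$ be the number of edges from $u$ to the infinite ones.
Since $u$ has a neighbour in $K$, we have $1\le b\le\De-1$. The remaining edges
of $\pd D$, say $a$ in number, join $D$ to $K$. By \eqref{eq:B},
$a+b\ge\De$, whence
$$
|\pd(K\cup D)|=|\pd K|-a+b\le|\pd K|+2b-\De .
$$
Each of the $b$ edges leads to a vertex $u'$ for which $(K\cup D,u')$ is
admissible, and it may be followed by any SAW from $u'$ in $G\sm(K\cup D)$.
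Therefore,
\begin{align*}
\s_{n+1}(K,u)&\ge b\,(\De-1)^{n/2}\,\theta^{-(|\pd K|+2b-\De)/2}\\
&=b\,\theta^{1-b}\cdot(\De-1)^{(n+1)/2}\,\theta^{-|\pd K|/2},
\end{align*}
and \eqref{eq:convex} completes the induction.

Some neighbour $u$ of $v$ lies in an infinite component of $G\sm\{v\}$. By
\eqref{eq:claim} with $K=\{v\}$, we have
$\s_{n+1}(v)\ge(\De-1)^{n/2}\theta^{-\De/2}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
(a) Combine Lemma \ref{lem:boundary} and Theorem \ref{thm:count}.

\noindent(b) By Theorem \ref{thm:count}, we may suppose that \eqref{eq:B}
fails. Equation \eqref{eq:atom} was obtained without using simplicity, so
$k|A|=\lambda<\De\le4$. The set $A$ is not a singleton, whence $k=1$ and
$|A|\in\{2,3\}$. If $|A|=3$, then $\De=4$ and $A$ induces a cubic graph on
three vertices, which is impossible. Thus $A$ consists of two vertices joined
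by $\De-1$ parallel edges. By transitivity, $G=\BB_\De$, and so
$\mu(G)=\sqrt{\De-1}$.
\end{proof}

\begin{remark}\label{rem:Pi}
The conclusion of Theorem \ref{thm:count} is obtained in \cite[Thm 4.3]{GL}
under a condition $\Pi_v$ in place of \eqref{eq:B}. Our proof covers that case
too. Starting from $K=\{v\}$, the induction reaches only pairs $(K,u)$ of the
following type: there is a SAW $\pi$ from $v$ to $u$ whose earlier vertices
lie in $K$, and $C$ is the component of $u$ when just these earlier vertices
are deleted. Apart from the last edge of $\pi$, there are $\De-1-b$ edges at
$u$ that do not lead to an infinite component of $C\sm\{u\}$; these are the
red edges of \cite{GL}. Condition $\Pi_v$ supplies the same number of distinct
edges, other than the last edge of $\pi$, joining $D$ to earlier vertices of
$\pi$. Hence $a+b\ge\De$, which was our only use of \eqref{eq:B}.
\end{remark}

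We turn to Theorem \ref{thm:series}. Let $H=(W,F)$ be a finite, loopless graph,
possibly with parallel edges. We say that $S\subseteq W$ \emph{contains} an
edge if it contains both endpoints. Given weights $w\in[0,\oo)^F$, let $w(S)$
be the total weight of the edges contained in $S$. Let $P$ be the set of all
$w\in[0,\oo)^F$ such that
\begin{equation}\label{eq:P}
w(S)\le|S|-1\quad\text{for all non-empty } S\subseteq W,\qquad w(W)=|W|-1.
\end{equation}

\begin{lemma}\label{lem:paths}
Let $v,z\in W$ be distinct, and let $Z(w)=\sum_\pi\prod_{e\in\pi}w_e$, where
the sum is over the SAWs $\pi$ of $H$ from $v$ to $z$. Then $Z(w)\ge1$ for all
$w\in P$.
\end{lemma}

The set $P$ is Edmonds' spanning-tree polytope \cite{Edm}, and the lemma can be
deduced from the negatively correlated random trees of Chekuri, Vondr\'ak, and
Zenklusen \cite{CVZ}. The direct proof below uses neither result. Its method is
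the `pipage rounding' of Ageev and Sviridenko \cite{AS}, as adapted to matroids
in \cite{CCPV,HO}.

\begin{proof}
We may assume that the compact set $P$ is non-empty. Among the minimizers of
$Z$ on $P$, choose $w$ with $\sum_e w_e^2$ largest. It suffices to show that
all the $w_e$ are integers. For then, by \eqref{eq:P}, the edges of positive
weight have weight $1$ and form a spanning tree, so that $Z(w)=1$.

Suppose some edge has non-integer weight. Call a non-empty set $S$
\emph{tight} if $w(S)=|S|-1$. If two tight sets $S$, $T$ intersect, then
$S\cap T$ is tight, since
$$
w(S\cap T)\ge w(S)+w(T)-w(S\cup T)\ge|S\cap T|-1.
$$
Let $S$ be a smallest tight set containing an edge of non-integer weight; one
exists because $W$ is tight. As $w(S)$ is an integer, $S$ contains two such
edges, $e$ and $f$. If a tight set $T$ contains either of them, so does the
tight set $S\cap T$, whence $S\subseteq T$. Every tight set therefore contains
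both of $e$, $f$, or neither.

It follows that, for small $|t|$, we remain in $P$ on adding $t$ to $w_e$ and
subtracting $t$ from $w_f$. This turns $Z$ into a polynomial in $t$ of degree
at most $2$, in which $t^2$ has a non-positive coefficient. Having a local
minimum at $t=0$, the polynomial is constant. However, the sum of the squared
weights is strictly convex in $t$, and this contradicts the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
Let $R\ge1$, and let $\Lambda$ be the set of vertices within distance $R$ of
$v$. Form $H$ from $G$ by merging $V\sm\Lambda$ into one vertex $z$ and
discarding the resulting loops. Define $w$ by letting each vertex of $\Lambda$
contribute weight $1/\De$ to each of its $\De$ edges. For non-empty
$S\subseteq\Lambda$, we have by \eqref{eq:B} that
$$
w(S)=|S|-\frac{|\pd S|}{\De}\le|S|-1.
$$
For any $S\subseteq\Lambda$, the edges contained in $S\cup\{z\}$ receive all
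their weight from $S$, so that $w(S\cup\{z\})\le|S|$, with equality when
$S=\Lambda$. Thus $w\in P$.

The SAWs of $H$ from $v$ to $z$ correspond to distinct SAWs of $G$ from $v$,
each of length greater than $R$. No edge has weight exceeding $2/\De$, and so,
by Lemma \ref{lem:paths},
$$
\sum_{n>R}\s_n(v)\left(\frac2\De\right)^n\ge Z(w)\ge1.
$$
Since $R$ is arbitrary, the power series $\sum_n\s_n(v)x^n$ diverges at
$x=2/\De$, which proves the theorem.
\end{proof}

\end{document}
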